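\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Two-loop equation of state of a Bose gas with finite-range interaction\\ at zero and finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the effective field theory of the three-dimensional Bose gas with finite-range interaction from Gaussian to two-loop order, at zero and finite temperature and to all orders in the finite-range coupling. At zero temperature we obtain the nonanalytic part of the two-loop energy in closed form. This determines the nonuniversal part of the equation of state through order $(na_s^3)^2\ln(na_s^3)$, where $n$ is the density and $a_s$ the scattering length. In units of the mean-field energy, the effective range $r_s$ contributes the term $-\frac{32\pi}{3}(23\pi-15\sqrt3)(r_s/a_s)(na_s^3)^2\ln(na_s^3)$. We reduce the thermal part of the two-loop free energy to explicit integrals, valid for any ratio of temperature to chemical potential. We also derive closed formulas for the curvature of the phonon dispersion and for the $T^4$ and $T^6$ terms of the pressure. In a dilute gas, the two-loop correction to the $T^6$ term is much larger than its Gaussian finite-range correction.
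\end{abstract}

\maketitle

\section{Introduction}

Since Bose-Einstein condensates were first produced in alkali vapors \cite{bec}, the weakly interacting Bose gas has been a testing ground for many-body field theory \cite{andersen}. Its ground-state energy has an expansion in the gas parameter $na_s^3$. The Lee-Huang-Yang term \cite{lhy} and the logarithm found by Wu \cite{wu} depend only on the s-wave scattering length $a_s$, while the constant that accompanies this logarithm depends on three-body scattering \cite{bn99,tan}. Braaten, Hammer and Hermans \cite{bhh} calculated the terms sensitive to the shape of the potential, called nonuniversal, through relative order $(na_s^3)^{3/2}$, where the effective range $r_s$ appears. Cappellaro and Salasnich \cite{cs} obtained the Gaussian (one-loop) equation of state of the finite-range theory at zero and finite temperature, and indicated the two-loop correction as the next step. More recently Zhang and Liang \cite{zl} found a term proportional to $r_s(na_s^3)^2$ with the Cornwall-Jackiw-Tomboulis effective action (see also \cite{thanh}). The calculation of Ref.~\cite{zl} retains the double-bubble diagram but omits the sunset diagram, which is of the same order, and therefore does not reproduce Wu's logarithm. Braaten and Nieto \cite{bn97a} pointed out that further logarithms must occur at order $(na_s^3)^2$. To our knowledge their nonuniversal coefficients have not been calculated.

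In this paper we evaluate all the two-loop diagrams of the finite-range theory of Ref.~\cite{cs}, without expanding in the finite-range coupling. We use density and phase variables, an approach which goes back to Refs.~\cite{bz,sunakawa,popov}. At zero temperature we find the two-loop logarithm in closed form, Eqs.~(\ref{Q}) and (\ref{E0}). From it we obtain the nonuniversal part of the energy one order beyond Ref.~\cite{bhh}, Eq.~(\ref{dilute}). At finite temperature we derive the full two-loop thermal free energy, Eq.~(\ref{fT}), and the low-temperature pressure, Eq.~(\ref{PT}). Along the way we check the calculation against Wu's coefficient, the compressibility sum rule, the known gradient correction to the Gross-Pitaevskii equation and the Lee-Yang free energy.

\section{Partition function in density and phase variables}

We set $\hbar=m=k_B=1$. The grand canonical partition function at temperature $T$ and chemical potential $\mu$ is
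\beq
{\cal Z}=\int{\cal D}[\psi,\psi^*]\exp\Big\{-\int_0^{1/T}\!d\tau\int d^3{\bf r}\;{\cal L}\Big\},\qquad
{\cal L}=\psi^*\Big(\partial_\tau-\frac{\nabla^2}{2}-\mu\Big)\psi+U(|\psi|^2)+\frac{g_2}{2}\big(\nabla|\psi|^2\big)^2 ,
\label{L}
\eeq
where
\beq
U(n)=\frac{g_0}{2}n^2+\frac{g_3}{6}n^3+\frac{g_4}{24}n^4+\dots
\eeq
For $U=g_0n^2/2$ this is the theory of Ref.~\cite{cs}, with pseudo-potential $g_0+g_2q^2$. The many-body couplings $g_3,g_4,\dots$ are needed to renormalize it at two loops.

We use dimensional regularization in $d=3-2\epsilon$. The two-body couplings are then \cite{bhh}
\beq
g_0=4\pi a_s,\qquad g_2=\pi a_s^2r_s .
\label{match}
\eeq
Indeed, at relative momentum $k$ the squared momentum transfer $q^2$ has angular average $2k^2$, and $g_0+2g_2k^2$ must match $g_0(1+a_sr_sk^2/2)$. Refs.~\cite{cs,zl} use a value of $g_2$ twice as large. Our formulas in terms of $g_2$ do not depend on this choice.

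The substitution $\psi=\sqrt\rho\,e^{i\theta}$ has a constant Jacobian and makes $\rho$ and $\theta$ conjugate variables, with Hamiltonian density
\beq
{\cal H}=\frac12\rho(\nabla\theta)^2+\frac12G(\rho)(\nabla\rho)^2+U(\rho),\qquad G(\rho)=\frac1{4\rho}+g_2 .
\label{H}
\eeq
Operator-ordering terms are scaleless integrals and vanish in this regularization. We write $\rho=n+\phi$, where $\phi$ has no zero-momentum component. This eliminates tadpole diagrams and gives the free energy density $f(n,T)$. The pressure $P(\mu,T)$ follows by a Legendre transformation.

All the results depend on the parameters
\beq
M=nU''(n),\quad A=1+4g_2n,\quad \zeta=1-\frac1A,\quad u=\frac{nU'''}{U''},\quad v=\frac{n^2U''''}{U''},\quad \lambda=\frac{M^{3/2}}{\pi^2nA^2},
\label{par}
\eeq
and we assume $M>0$ and $A>0$. For $U=g_0n^2/2$ one has $u=v=0$ and, in mean field, $M=\mu$ and $A=1+\chi\mu$, where $\chi=4g_2/g_0$ is the parameter of Ref.~\cite{cs}. The loop expansion is an expansion in $\lambda$, which tends to $8\sqrt{na_s^3/\pi}$ in the dilute limit.

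\section{Gaussian approximation}

To each momentum ${\bf q}$ we associate
\beq
x=\frac{Aq^2}{2M},\qquad w=x+2,\qquad e=\sqrt{xw},\qquad s=\sqrt{x/w},
\eeq
so that $es=x$ and $e/s=x+2$. The quadratic part of Eq.~(\ref{H}) is diagonalized by
\beq
\phi_{\bf q}=\sqrt{\nu s}\,\big(b_{\bf q}+b^\dagger_{-{\bf q}}\big),\qquad
\theta_{\bf q}=\frac{i}{2\sqrt{\nu s}}\big(b^\dagger_{-{\bf q}}-b_{\bf q}\big),\qquad \nu=\frac{n}{\sqrt A}.
\label{modes}
\eeq
The excitation energy is $E_q=E_0\,e$ with $E_0=M/\sqrt A$, and we denote by $N=(e^{E_q/T}-1)^{-1}$ the Bose occupation.

Let $\int_{\bf q}=\int d^3{\bf q}/(2\pi)^3$. If $Y$ is a finite sum of integer powers of $w$, analytic continuation gives
\beq
\int_{\bf q}\frac{Y(w)}{s}=\frac4{\pi^2}\Big(\frac MA\Big)^{3/2}L[Y],\qquad L[w^j]=-\frac{2^j}{2j+3},
\label{Lrule}
\eeq
with $L$ linear. These integrals have no pole at $d=3$. Since $e=(w-2)/s$ and $L[w-2]=4/15$, the one-loop free energy is
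\beq
f_1=\frac{8}{15\pi^2}\frac{M^{5/2}}{A^2}+T\int_{\bf q}\ln\big(1-e^{-E_q/T}\big),
\label{f1}
\eeq
in agreement with Refs.~\cite{bhh,cs}.

\section{Two-loop free energy}

The next order comes from the anharmonic terms
\beq
{\cal H}_3=\frac12\phi(\nabla\theta)^2+\frac{G'}2\phi(\nabla\phi)^2+\frac{U'''}6\phi^3,\qquad
{\cal H}_4=\frac{G''}4\phi^2(\nabla\phi)^2+\frac{U''''}{24}\phi^4 ,
\eeq
where $nG'/G=\zeta-1$ and $n^2G''/G=2(1-\zeta)$. For three momenta with ${\bf q}_1+{\bf q}_2+{\bf q}_3=0$ we define
\beq
X=x_1+x_2+x_3,\qquad \Sigma=e_1+e_2+e_3,\qquad S=s_1+s_2+s_3,\qquad \sigma=s_1s_2s_3 .
\eeq
We insert Eq.~(\ref{modes}) in ${\cal H}_3$ and use $2{\bf q}_1\cdot{\bf q}_2=q_3^2-q_1^2-q_2^2$. The amplitude for creating three excitations is then $(M/4n^2)\sqrt{\nu^3\sigma}\,W$, with
\beq
W=4u+(\zeta-1)X+\Big(\frac{x_3-x_1-x_2}{s_1s_2}+{\rm cyclic}\Big).
\label{W}
\eeq
If excitation $i$ is annihilated instead of created, $s_i$ changes sign in $W$. We therefore set
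\beq
F=\frac{\sigma W^2}{\Sigma},\qquad \Gamma_{12}=s_1s_2\big[v+(1-\zeta)(x_1+x_2)\big],
\eeq
and write $F_{\eta_1\eta_2\eta_3}$ for $F$ with $(s_i,e_i)$ replaced by $(\eta_is_i,\eta_ie_i)$, $\eta_i=\pm$. Notice that $F$ is unchanged when all three signs are reversed. Thermodynamic perturbation theory, to first order in ${\cal H}_4$ and second order in ${\cal H}_3$, gives
\begin{align}
f_2=\frac{M}{96\,nA}\int_{{\bf q}_1}\int_{{\bf q}_2}\Big\{&12\,\Gamma_{12}(1+2N_1)(1+2N_2)-F_{+++}\big[(1+N_1)(1+N_2)(1+N_3)-N_1N_2N_3\big]\nonumber\\
&-3F_{++-}\big[N_1N_2(1+N_3)-(1+N_1)(1+N_2)N_3\big]\Big\}.
\label{f2}
\end{align}
The first term is the double bubble and the others form the sunset. The last bracket vanishes when $e_1+e_2=e_3$, so its terms may be integrated separately as principal values.

\subsection{Zero-temperature results}

At $T=0$ the double bubble is a sum of products of the integrals (\ref{Lrule}) and is finite. To isolate the divergence of the sunset we use $x_is_i=e_i-2s_i$ and
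$\sum_{i\ne j}e_i/s_j=\Sigma\sum_j s_j^{-1}-X-6$. With these identities Eq.~(\ref{W}) becomes
\beq
W=K-\frac{2S}{\sigma}+\Sigma\,\frac{1-S_2}{\sigma},\qquad K=4u+6+\zeta X ,
\eeq
where $S_2=s_1s_2+s_2s_3+s_3s_1$. Hence
\beq
F=\frac{\sigma K^2-4KS+4S^2/\sigma}{\Sigma}+(1-S_2)\Big(2K-\frac{4S}{\sigma}\Big)+\Sigma\,\frac{(1-S_2)^2}{\sigma}.
\label{split}
\eeq
Because $e_is_i=x_i$ and $e_i/s_i=x_i+2$, every monomial in the last two terms is a polynomial in at least one of the $x_i$. After the angular average it factorizes into one-loop integrals. Thus only the first term of Eq.~(\ref{split}) can have a pole.

We now introduce the shape variables $y_i=x_i/X$. The triangle inequalities confine them to the disc inscribed in the simplex $y_1+y_2+y_3=1$. Explicitly $3y_i=1+\xi_i$, where $\xi_1,\xi_2,\xi_3$ are the projections of a point of the unit disc on three unit vectors at $120^\circ$ from each other. In three dimensions $d^3{\bf q}_1d^3{\bf q}_2=\pi^2dq_1^2dq_2^2dq_3^2$, so the measure on the disc is uniform. The disc has area $\pi/(6\sqrt3)$ in the $(y_1,y_2)$ plane, and therefore
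\beq
\int_{{\bf q}_1}\int_{{\bf q}_2}(\cdots)=\frac{1}{48\sqrt3\,\pi^3}\Big(\frac MA\Big)^3\int_0^\infty dX\,X^2\,\langle\cdots\rangle ,
\label{measure}
\eeq
where $\langle\cdots\rangle$ is the average over the disc. For $\epsilon\neq0$ the dependence on $X$ and $M$ changes by the factor $(MX/A\kappa^2)^{-2\epsilon}$, with $\kappa$ the renormalization scale. A term $R\,X^{-3}$ in the large-$X$ expansion of the average then contributes $R\,[1/(2\epsilon)-\ln(M/A\kappa^2)]$ to the integral over $X$, up to a constant. No other power gives a pole.

Two regions contribute to this expansion \cite{regions}. If one of the $x_i$ remains of order one, its phase space is proportional to $X^{-3/2}$ and only half-integer powers of $X$ arise. If all the $x_i$ are large, the integrand can be expanded in $1/X$, and the resulting negative powers of the $y_i$ are averaged as finite-part integrals. Only this second region contributes to $R$.

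The required averages can be found in closed form. The Chebyshev polynomials of the second kind satisfy
\beq
\frac1{\cosh t+\xi}=2\sum_{k\ge0}(-1)^ke^{-(k+1)t}U_k(\xi),\qquad
\langle U_k(\xi_1)U_l(\xi_2)\rangle=\delta_{kl}\frac{\sin[(k+1)\vartheta]}{(k+1)\sin\vartheta},
\eeq
where $\vartheta=2\pi/3$ is the angle between the two projections \cite{logan}. It follows that
\beq
\Big\langle\frac1{\cosh t+\xi_1}\Big\rangle=2e^{-t},\qquad
\Big\langle\frac1{(\cosh t+\xi_1)(\cosh t'+\xi_2)}\Big\rangle=\Phi(t+t'),\qquad
\Phi(t)=\frac8{\sqrt3}\sum_{j\ge1}\frac{\sin j\vartheta}{j}e^{-jt}.
\eeq
The finite parts are generated by the integer powers of $\cosh t-1$ and $\cosh t'-1$, that is, by the terms even in both $t$ and $t'$. The even part of $2e^{-t}$ is $2\cosh t$. Moreover $\Phi'(t)=-2/(\cosh t+1/2)$ is even, so the part of $\Phi(t+t')$ even in both variables is just the constant $\Phi(0)=4\pi/(3\sqrt3)$. We conclude that
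\beq
\langle y_1^{-1}\rangle=6,\qquad \langle y_1^{-2}\rangle=-18,\qquad \langle y_1^{-1}y_2^{-1}\rangle=J\equiv4\sqrt3\,\pi ,
\eeq
and that $\langle y_1^{-j}y_2^{-k}\rangle=0$ for all $j,k\ge0$ with $j+k\ge3$. Inserting $1=y_1+y_2+y_3$ gives $\langle(y_1y_2y_3)^{-1}\rangle=\langle(y_1^2y_2y_3)^{-1}\rangle=3J$. For the power sums $p_k=\sum_iy_i^{-k}$, the only nonzero averages of degree one to four are therefore
\beq
\langle p_1\rangle=18,\quad\langle p_2\rangle=-54,\quad\langle p_1^2\rangle=6J-54,\quad\langle p_1^3\rangle=\langle p_1^2p_2\rangle=18J,\quad\langle p_1^4\rangle=108J .
\label{averages}
\eeq

The expansions at large $X$ read
\begin{align}
\ln\sigma&=-\frac{p_1}X+\frac{p_2}{X^2}-\frac{4p_3}{3X^3}+\frac{2p_4}{X^4}+\dots,\qquad
S=3-\frac{p_1}X+\frac{3p_2}{2X^2}-\frac{5p_3}{2X^3}+\dots,\nonumber\\
\frac X\Sigma&=1-\frac3X+\frac{18+p_1}{2X^2}-\frac{54+6p_1+p_2}{2X^3}+\frac{648+108p_1+24p_2+2p_1^2+5p_3}{8X^4}+\dots
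\end{align}
Let $[Y]$ be the coefficient of $X^{-3}$ in $\langle Y/\Sigma\rangle$. Multiplying these series and using Eq.~(\ref{averages}) we get
\begin{align}
[\sigma]&=3J-9, & [X\sigma]&=54-15J, & [X^2\sigma]&=(147J-513)/2,\nonumber\\
[S]&=27, & [XS]&=-54-3J, & [S^2/\sigma]&=27-3J .
\end{align}
In this way $R=[\sigma K^2-4KS+4S^2/\sigma]=96\sqrt3\,Q(u,\zeta)$, where
\begin{align}
Q(u,\zeta)={}&4\pi-3\sqrt3+3\big(2\pi-\sqrt3\big)u+\frac{4\pi-\sqrt3}{2}u^2\nonumber\\
&-\big(7\pi-3\sqrt3\big)\zeta-\frac{10\pi-3\sqrt3}{2}u\zeta+\frac{196\pi-57\sqrt3}{64}\zeta^2 .
\label{Q}
\end{align}

By Eqs.~(\ref{f2}) and (\ref{measure}), the two-loop energy is $QM^4/(48\pi^3nA^4)$ times $\ln(M/A\kappa^2)-1/(2\epsilon)$, plus a finite remainder. The remainder is $M^4/(nA^4)$ times a polynomial with numerical coefficients, quadratic in $(u,\zeta)$ and linear in $v$. Both the pole term and the remainder are power series in $n$ starting at $n^3$. They can therefore be absorbed in $g_3,g_4,\dots$, and we define the renormalized couplings in this way. The numerical coefficients are then not needed. The energy density through two loops is
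\beq
{\cal E}(n)=U(n)+\frac8{15\pi^2}\frac{M^{5/2}}{A^2}+\frac{Q(u,\zeta)}{48\pi^3}\,\frac{M^4}{nA^4}\,\ln\frac{M}{A\kappa^2}\,.
\label{E0}
\eeq
The logarithm is singular at $n=0$ and cannot be absorbed in $U$. For $u=\zeta=0$ it reduces to Wu's term $\frac{16\pi}3(4\pi-3\sqrt3)a_s^4n^3\ln n$ \cite{wu}. For $u=0$ and arbitrary $\chi\mu$, Eq.~(\ref{E0}) is the two-loop extension of the zero-temperature result of Ref.~\cite{cs}.

Since ${\cal E}$ cannot depend on $\kappa$, the couplings run according to $\kappa\,\partial U/\partial\kappa=QM^4/(24\pi^3nA^4)$. Expanding in $n$ we find, at two loops,
\beq
\kappa\frac{dg_3}{d\kappa}=\frac{4\pi-3\sqrt3}{4\pi^3}g_0^4,\qquad
\kappa\frac{dg_4}{d\kappa}=\frac{22\pi-15\sqrt3}{\pi^3}g_0^3g_3-\frac{4(23\pi-15\sqrt3)}{\pi^3}g_0^4g_2 .
\eeq
The first equation is known \cite{bn97a,bhh}. The second gives the part of the four-body running that depends on $g_3$ and $g_2$.

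We now apply Eq.~(\ref{E0}) to a dilute gas with an arbitrary short-range potential. Its energy begins as
\beq
\frac{\cal E}{2\pi a_sn^2}=1+\frac{128}{15\sqrt\pi}(na_s^3)^{1/2}+\Big[\frac83\big(4\pi-3\sqrt3\big)\ln(na_s^3)+C\Big]na_s^3+\dots
\eeq
This defines the constant $C$, which Tan has related to the three-body scattering hypervolume \cite{tan}. For $\kappa=1/a_s$ one has $g_3=12\pi a_s^4(C+{\rm const})$, with a constant independent of the potential.

Relative to mean field, each loop costs a factor $(na_s^3)^{1/2}$, and each insertion of $g_2$ or $g_3$ costs a factor $na_s^3$. The coupling $g_4$, the two-body couplings with four gradients and the three-body couplings with two gradients cost $(na_s^3)^2$. Gradient terms do not contribute without a loop. At order $(na_s^3)^2$ there are thus three kinds of terms: universal four-loop diagrams, the tree-level term $g_4$, which has no logarithm, and two-loop diagrams with one insertion of $g_2$ or $g_3$. Consequently Eq.~(\ref{E0}) contains all the nonuniversal logarithms of this order. We expand it to first order in $u\simeq g_3n/g_0$ and $\zeta\simeq4\pi na_s^2r_s$, and denote by ${\cal E}_{\rm univ}$ the sum of the terms that depend only on $n$ and $a_s$. The result is
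\begin{align}
\frac{{\cal E}-{\cal E}_{\rm univ}}{2\pi a_sn^2}={}&C\,na_s^3+\frac{64}{\sqrt\pi}\Big(C-\frac{16\pi}{15}\frac{r_s}{a_s}\Big)(na_s^3)^{3/2}\nonumber\\
&+\Big[8\big(22\pi-15\sqrt3\big)C-\frac{32\pi}3\big(23\pi-15\sqrt3\big)\frac{r_s}{a_s}\Big](na_s^3)^2\ln(na_s^3)+O\big((na_s^3)^2\big).
\label{dilute}
\end{align}
The first line is the result of Ref.~\cite{bhh}. The second line is new, and its bracket is approximately $345.1\,C-1550.7\,r_s/a_s$. The leading effective-range term at this order therefore carries a logarithm. A pure power $r_s(na_s^3)^2$, such as that of Ref.~\cite{zl}, is subleading and cannot be separated from the four-body coupling.

For real atoms one more term appears at the same order. A tail $-C_6/r^6$ adds the nonanalytic piece $\delta\tilde V(q)=-\pi^2C_6q^3/12$ to the pseudo-potential, which shifts the one-loop energy by $(n/2)\int_{\bf q}\delta\tilde V\,s$. The large-$q$ expansion of $s=(1+4M/q^2)^{-1/2}$ contains $-20M^3/q^6$, and this produces the logarithm $-\frac5{24}nC_6M^3\ln M$. The tail thus adds $-20\pi^2C_6/(3a_s^4)$ to the bracket in Eq.~(\ref{dilute}).

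\subsection{Finite-temperature results}

We return to Eq.~(\ref{L}) and keep $T/E_0$ arbitrary but fixed as $\lambda\to0$. The terms of Eq.~(\ref{f2}) cubic in the occupations cancel. Collecting the linear and the quadratic terms, and relabeling the momenta, we obtain
\beq
f(n,T)={\cal E}(n)+\int_{\bf q}\Big[T\ln\big(1-e^{-E_q/T}\big)+N_q\,\delta E_q\Big]+\frac12\int_{{\bf q}_1}\int_{{\bf q}_2}N_1N_2\,{\cal T}_{12}\,,
\label{fT}
\eeq
where
\begin{align}
\delta E_{q_3}&=\frac{M}{nA}\int_{{\bf q}_1}\Big[\frac12\Gamma_{13}-\frac1{32}\big(F_{+++}-F_{++-}\big)\Big],\label{dE}\\
{\cal T}_{12}&=\frac{M}{nA}\Big[\Gamma_{12}-\frac1{16}\sum_{\eta_2,\eta_3}\eta_2F_{+\eta_2\eta_3}\Big].\label{T12}
\end{align}
Here $\delta E_q$ is the real part of the zero-temperature shift of the spectrum, and ${\cal T}_{12}$ is the forward scattering amplitude of two excitations. The integrand of Eq.~(\ref{dE}), averaged over angles, has only even powers of the loop momentum in its ultraviolet expansion. There is therefore no pole, and the regularization simply subtracts the power divergences. The thermal part of Eq.~(\ref{fT}) requires no new counterterm.

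The angular average of ${\cal T}_{12}$ is elementary. From Eq.~(\ref{W}) we have $\sigma W=s_3\alpha+\beta$, with
\beq
\alpha=s_1s_2\big[4u+(\zeta-1)X\big]+x_3-x_1-x_2,\qquad
\beta=(s_1-s_2)(x_1-x_2)-x_3(s_1+s_2).
\label{ab}
\eeq
Setting $\omega=e_1+e_2$, the sum over $\eta_3$ becomes
\beq
F_{+++}+F_{++-}=\frac2{s_1s_2}\,\frac{\Pi(x_3)}{x_3(x_3+2)-\omega^2},\qquad
\Pi(x_3)=\alpha^2x_3+\beta^2(x_3+2)-2\alpha\beta\omega ,
\eeq
where $\Pi$ is a cubic polynomial. At fixed $x_1$ and $x_2$, the variable $x_3$ is uniformly distributed between $x_\pm=(\sqrt{x_1}\pm\sqrt{x_2})^2$. Let $\Pi_0$ be the linear quotient of $\Pi$ by the denominator, whose roots are $r_\pm=-1\pm\sqrt{1+\omega^2}$. The average of the ratio is
\beq
I_+=\Pi_0(x_1+x_2)+\frac1{8\sqrt{x_1x_2(1+\omega^2)}}\sum_{j=\pm}j\,\Pi(r_j)\ln\Big|\frac{x_+-r_j}{x_--r_j}\Big| .
\eeq
If $I_-$ is the same expression with $(s_2,e_2)\to(-s_2,-e_2)$, the angular average of the amplitude is
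\beq
\overline{\cal T}_{12}=\frac M{nA}\Big[\Gamma_{12}-\frac{I_++I_-}{8s_1s_2}\Big].
\label{Tbar}
\eeq
The last term of Eq.~(\ref{fT}) is thus a double integral of an elementary function.

As a check, take $u=v=\zeta=0$ and $x_1,x_2\gg1$. The first term of Eq.~(\ref{split}) is then negligible. The other two give $16(x_3-1-x_1/x_2-x_2/x_1)$ for the sum in Eq.~(\ref{T12}), while $\Gamma_{12}\simeq x_1+x_2-2-x_1/x_2-x_2/x_1$. Hence $\overline{\cal T}_{12}\to-g_0$. With $n_T=\int_{\bf q}N_q$, this supplies the last term of the Lee-Yang interaction energy $g_0(n^2/2+nn_T-n_T^2/2)$ \cite{ly}, which the Gaussian approximation misses.

At low temperature we need $\delta E_q$ through order $q^3$. For a contact interaction this shift was studied in Refs.~\cite{beliaev,mohling}, and its linear term for general weak potentials has been derived in Ref.~\cite{dp}. We expand Eq.~(\ref{dE}) in $s_3$, using $x_3=2s_3^2+O(s_3^4)$ and $e_3=2s_3+O(s_3^3)$. As loop momentum we take ${\bf k}=({\bf q}_1-{\bf q}_2)/2$, and we call $z$ the cosine of its angle with ${\bf q}_3$. Then $x_{1,2}=x\pm\delta$, where $x=x_k+x_3/4$ and $\delta^2\simeq2s_3^2xz^2$. Using $x$ as the integration variable multiplies the measure by $1-s_3^2/(4x)$.

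Below, $s$, $e$ and $w$ are evaluated at $x$. From $(\ln s)'=1/(xw)$ and $e''=-1/e^3$ we find, to the required order,
\beq
s_1s_2=s^2\Big[1-\frac{4(w-1)z^2}{xw^2}s_3^2\Big],\qquad
e_1+e_2=2e\Big[1-\frac{z^2}{xw^2}s_3^2\Big].
\eeq
Eq.~(\ref{ab}) gives $\alpha=\alpha_0+s_3^2\alpha_2$ and $\beta=s_3^2\beta_1$, with
\beq
\alpha_0=\frac{2xh}w,\qquad
\alpha_2=2+2(1-h_1)\frac xw-\frac{8z^2(w-1)(h+w)}{w^3},\qquad
\beta_1=4s\Big(\frac{2z^2}w-1\Big),
\eeq
where $h=h_0-h_1w$, $h_0=2(1+u-\zeta)$ and $h_1=2-\zeta$. We insert these in $F=s_3(\alpha+\beta/s_3)^2/(s_1s_2\Sigma)$, keep the part odd in $s_3$ and include the factor from the measure:
\beq
F_{+++}-F_{++-}\;\to\;\frac{s_3}{es^2}\Big\{\alpha_0^2+s_3^2\Big[2\alpha_0\alpha_2+\Big(\beta_1-\frac{\alpha_0}e\Big)^2+\alpha_0^2\Big(\frac{(4w-3)z^2}{xw^2}-\frac1{4x}\Big)\Big]\Big\}.
\label{Fodd}
\eeq
The angular average replaces $z^2$ by $1/3$ and $z^4$ by $1/5$. It turns this expression into $(4s_3/s)\,[(w-2)h^2/w^2+s_3^2B]$, where
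\beq
B=\frac{h^2}{w^2}\Big(-\frac14-\frac1{3w}+\frac5{3w^2}\Big)+\frac hw\Big(4-2h_1+\frac{12h_1-8}{3w}\Big)+\frac4w\Big(1-\frac4{3w}+\frac4{5w^2}\Big).
\eeq
These functions are regular at $x=0$. The region $x\sim x_3$, where the expansion fails, contributes only $O(s_3^5\ln s_3)$. The rule (\ref{Lrule}) now yields
\beq
L\Big[\frac{(w-2)h^2}{w^2}\Big]=-h_0^2-\frac43h_0h_1+\frac4{15}h_1^2,\qquad
L[B]=-\frac{h_0^2}{18}+\frac{16}9h_0h_1+2h_1^2-\frac83h_0-\frac{16}5 .
\eeq
For the term $\Gamma_{13}$ we also need $L[(w-2)/w]=2/3$ and $L[(w-2)^2/w]=-16/15$. Adding the contributions we obtain $\delta E_{q_3}=\lambda E_0(2c_1s_3+c_2s_3^3)+O(s_3^5\ln s_3)$, with
\begin{align}
c_1&=1+\frac{10}3u+u^2+\frac23v-\frac83(1+u)\zeta+\frac85\zeta^2,\label{c1}\\
c_2&=-\frac{23}{45}-\frac23u+\frac19u^2+\frac{34}9\zeta+\frac{14}9u\zeta-\frac83\zeta^2.\label{c2}
\end{align}
The phonon dispersion is therefore $E_q+\delta E_q=c_sq\,(1+\gamma q^2+\dots)$, where
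\beq
c_s=\sqrt M\,(1+\lambda c_1),\qquad \gamma=\frac A{8M}\big[1+\lambda(c_2-2c_1)\big].
\label{disp}
\eeq
For a contact interaction $\gamma=[1-\frac{904}{45}\sqrt{na_s^3/\pi}\,]/(8g_0n)$, so quantum fluctuations reduce the curvature of the spectrum.

Two further checks are available. First, the compressibility sum rule $c_s^2=n{\cal E}''(n)$, applied to the first two terms of Eq.~(\ref{E0}), reproduces every term of Eq.~(\ref{c1}). Second, omitting the square $(\beta_1-\alpha_0/e)^2$ in Eq.~(\ref{Fodd}) gives the response to a static density modulation, and $\lambda c_2$ then becomes the relative correction to $G$. For $u=\zeta=0$ one gets $L[B]=113/18$ and $\delta G/G=-17\lambda/36=-\frac{34}9\sqrt{na_s^3/\pi}$. This agrees with the gradient correction to the Gross-Pitaevskii equation in Eq.~(2) of Ref.~\cite{bn97b}.

For two soft phonons Eq.~(\ref{Tbar}) is $O(q^2\ln q)$, so the last term of Eq.~(\ref{fT}) is $O(T^8\ln T)$. To first order in $\delta E_q$, the other thermal terms are those of free phonons with the dispersion (\ref{disp}), namely $-(\pi^2T^4/90c_s^3)(1-40\pi^2\gamma T^2/7c_s^2)$. Thus, for $T\ll E_0$,
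\beq
f(n,T)-{\cal E}(n)=-\frac{\pi^2T^4}{90M^{3/2}}\Big\{1-3\lambda c_1-\frac{5\pi^2}7\frac{AT^2}{M^2}\big[1+\lambda(c_2-7c_1)\big]\Big\}+O(T^8\ln T).
\label{flow}
\eeq

Finally, we pass to the grand canonical ensemble for the model of Ref.~\cite{cs}, with $u=v=0$. Up to $O(T^8)$, the thermal pressure is minus Eq.~(\ref{flow}) evaluated at the zero-temperature density $n=(\mu/g_0)[1-\lambda(4/3-16\zeta/15)]$. In this way we find
\begin{align}
P(\mu,T)-P(\mu,0)=\frac{\pi^2T^4}{90\,\mu^{3/2}}\Big\{&1-\lambda\Big(1-\frac{32}5\zeta+\frac{24}5\zeta^2\Big)\nonumber\\
&-\frac{5\pi^2}7\frac{(1+\chi\mu)T^2}{\mu^2}\Big[1-\lambda\Big(\frac{128}{45}-\frac{782}{45}\zeta+\frac{64}5\zeta^2\Big)\Big]\Big\}+O(T^8\ln T),
\label{PT}
\end{align}
where now $\zeta=\chi\mu/(1+\chi\mu)$ and $\lambda=g_0\sqrt\mu/[\pi^2(1+\chi\mu)^2]$. Setting $\lambda=0$ gives back the Gaussian formula of Ref.~\cite{cs}.

In a dilute gas the Gaussian finite-range factor of the $T^6$ term is $1+4\pi(r_s/a_s)na_s^3$, whereas the two-loop factor is $1-\frac{1024}{45}\sqrt{na_s^3/\pi}$. For hard spheres, where $r_s=2a_s/3$, these corrections are about $+0.08\%$ and $-13\%$ at $na_s^3=10^{-4}$. The two-loop term must therefore be included before the effective range can be inferred from low-temperature thermodynamics.

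\section{Conclusions}

We have derived the two-loop equation of state of a uniform Bose gas with finite-range effective interaction. At zero temperature its nonanalytic part is given in closed form for any value of $\chi\mu$. It fixes the energy difference between two gases with the same scattering length through order $(na_s^3)^2\ln(na_s^3)$, in terms of their effective ranges, three-body constants and van der Waals coefficients. This prediction could be tested with Monte Carlo calculations for families of potentials, such as those of Ref.~\cite{dmc}. At finite temperature we have obtained the complete two-loop free energy and closed formulas for its $T^4$ and $T^6$ terms.

These results are perturbative and require $\lambda\ll1$. They do not address the turning point of the zero-range Gaussian equation of state found in Ref.~\cite{cs}, which lies at $\lambda=1/2$. The full dependence on $\chi\mu$ is that of the Lagrangian (\ref{L}). For a generic potential, the terms beyond first order in $g_2$ compete with higher-gradient interactions. The universal coefficients at orders $(na_s^3)^{3/2}$ and $(na_s^3)^2$, which cancel in the energy differences above, have not been calculated here. Their complete determination requires three- and four-loop diagrams and remains open.

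\end{document}
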